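\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathcal E}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Classification of trapped domain walls]{Classification of domain walls in the coupled Gross--Pitaevskii equations with the harmonic potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all positive steady states of two coupled Gross--Pitaevskii equations in a one-dimensional harmonic trap, for every value of the semiclassical parameter $\e$ and every coupling $\gamma>1$. States whose components cross exactly $k$ times exist if and only if $\gamma$ exceeds a threshold $\gamma_k(\e)$ given by a linear eigenvalue problem. Such a state is unique up to the exchange of components, is nondegenerate, and has Morse index $k$. No symmetry is assumed. The case $k=1$, together with the ordering of the thresholds, answers a question of Contreras, Pelinovsky and Slastikov. The classification extends to convex traps and to radial states in dimensions up to $13$, and it gives uniqueness of the excited states of the scalar equation. In every dimension we also determine all energy minimizers among pairs whose components are mirror images of each other.
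\end{abstract}

\maketitle

\section{Introduction}

When the repulsion between two Bose--Einstein condensates is stronger than the repulsion within each of them, the two species separate along layers called domain walls. In a homogeneous medium these are heteroclinic solutions of the coupled Gross--Pitaevskii equations. Their existence and stability were proved in \cite{ABCP}, and their uniqueness in \cite{AS,FSS}. A trap opposes the separation, and numerical computations show that separated states branch off a mixed state as the coupling $\gamma$ grows \cite{NCK}.

The harmonic trap on the line was analyzed by Contreras, Pelinovsky and Slastikov \cite{CPS}. They minimized the energy over pairs with $\psi_1(x)=\psi_2(-x)$. By their Theorem 3, for small values of the semiclassical parameter $\e$ there is a threshold $\gamma_0(\e)>1$ such that the mixed state is a minimizer for $\gamma\le\gamma_0(\e)$, while domain walls are minimizers for $\gamma>\gamma_0(\e)$. They left open whether domain walls can exist for $1\le\gamma\le\gamma_0(\e)$, in which direction the bifurcation occurs, and what happens in higher dimensions. The first two questions were settled there only for a scalar problem obtained in the limit $(\e,\gamma)\to(0,1)$.

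Our purpose is to answer these questions and to describe the whole set of positive solutions on the line, whether or not they are symmetric or minimizing. Section 1.1 introduces the system, Section 1.2 defines the states and thresholds, Section 1.3 contains the results, and Section 1.4 outlines the proofs.

\subsection{The trapped system and the ground state}

We study real solutions $\Psi=(\psi_1,\psi_2)$ of
\begin{equation}\label{sys}
\left.\begin{aligned}
-\e^2\Delta\psi_1+(V+\psi_1^2+\gamma\psi_2^2-1)\psi_1&=0,\\
-\e^2\Delta\psi_2+(V+\gamma\psi_1^2+\psi_2^2-1)\psi_2&=0,
\end{aligned}\right\}\quad x\in\R^d.
\end{equation}
The main example is $V=|x|^2$. In general we assume:
\begin{itemize}
\item[(V)] $V\in C^2(\R^d)$ is convex, $V\ge V(0)=0$, $V\to\infty$ as $|x|\to\infty$, and $V$ is radial if $d\ge2$.
\end{itemize}
Let $\Sigma:=\{\psi\in H^1(\R^d):\int V\psi^2<\infty\}$. Solutions are always taken in $\E:=(\Sigma\cap L^4)^2$, where they are the critical points of
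\[
G_\e(\Psi)=\frac12\int_{\R^d}\Big[\e^2|\nabla\Psi|^2+(V-1)|\Psi|^2+\frac12|\Psi|^4+(\gamma-1)\psi_1^2\psi_2^2\Big]dx.
\]
By elliptic theory they are bounded, of class $C^3$, and exponentially decaying.

We assume that the lowest eigenvalue of $-\e^2\Delta+V$ is less than $1$, since otherwise zero is the only solution. For $V=|x|^2$ this means $\e<1/d$. It is classical (see \cite{BO,IM}) that the scalar equation
\begin{equation}\label{scalar}
-\e^2\Delta\psi+(V+\psi^2-1)\psi=0
\end{equation}
then has a unique positive solution $\eta=\eta_\e\in\Sigma\cap L^4$. It inherits the symmetries of $V$ and satisfies $0<\eta<1$. The operator
\[
L:=-\e^2\Delta+V-1+\eta^2
\]
is nonnegative, has compact resolvent, and its kernel is spanned by $\eta$.

\subsection{The symmetric state and states with $k$ walls}

A solution is \emph{positive} if both components are positive. We distinguish two kinds of positive solutions.
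\begin{itemize}
\item The \emph{symmetric state} is $\Psi_s:=(1+\gamma)^{-1/2}(\eta,\eta)$.
\item A \emph{$k$-wall}, $k\ge1$, is a positive solution on $\R$ for which $\psi_1-\psi_2$ has exactly $k$ zeros. If $d\ge2$, we require the solution to be radial and count zeros in $|x|\in(0,\infty)$.
\end{itemize}
If $\Psi$ is a $k$-wall, then so is $\Psi^\sharp:=(\psi_2,\psi_1)$.

The Hessian of $G_\e$ at $\Psi_s$ splits into the positive operator $L+2\eta^2$ and
\[
L_\gamma:=L-\kappa\eta^2,\qquad \kappa:=2\,\frac{\gamma-1}{\gamma+1}.
\]
Let $\lambda_0(\nu)<\lambda_1(\nu)<\cdots$ be the eigenvalues of $L-\nu\eta^2$, restricted to radial functions if $d\ge2$. By Sturm's theory they are simple, and the eigenfunction for $\lambda_k$ has $k$ zeros. Each $\lambda_k$ is continuous and strictly decreasing in $\nu$, is nonnegative at $\nu=0$, and tends to $-\infty$. It therefore has a unique zero $\nu_k$, and $0=\nu_0<\nu_1<\cdots\to\infty$. For $k\ge1$ we set
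\begin{equation}\label{gammak}
\gamma_k(\e):=\frac{2+\nu_k}{2-\nu_k}\quad\text{if }\nu_k<2,\qquad\gamma_k(\e):=\infty\quad\text{otherwise}.
\end{equation}
Thus $\gamma>\gamma_k$ exactly when $L_\gamma$ has at least $k+1$ negative eigenvalues. The threshold called $\gamma_0(\e)$ in \cite{CPS} is our $\gamma_1(\e)$.

\subsection{Main results}

The first theorem describes all positive solutions in the setting of \cite{CPS}.

\begin{theorem}\label{T1}
Let $d=1$, $V=x^2$, $\e\in(0,1)$ and $\gamma>1$.
\begin{itemize}
\item[(i)] Every positive solution of \eqref{sys} other than $\Psi_s$ is a $k$-wall for some $k\ge1$.
\item[(ii)] There is no $k$-wall if $\gamma\le\gamma_k(\e)$. If $\gamma>\gamma_k(\e)$, there are exactly two: a solution $\Psi^{(k)}$ with $\psi_1>\psi_2$ near $+\infty$, and $(\Psi^{(k)})^\sharp$.
\item[(iii)] The Hessian $G_\e''(\Psi^{(k)})$ has trivial kernel and exactly $k$ negative eigenvalues, counted with multiplicity.
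\item[(iv)] If $\gamma_k<\infty$, the map $\gamma\mapsto\Psi^{(k)}\in\E$ is real analytic on $(\gamma_k,\infty)$, and for some nonzero $\zeta_k\in\ker L_{\gamma_k}$,
\[
\Psi^{(k)}=\Psi_s+\sqrt{\gamma-\gamma_k}\,(\zeta_k,-\zeta_k)+O(\gamma-\gamma_k)\quad\text{as }\gamma\downarrow\gamma_k.
\]
\item[(v)] The solution $\Psi^{(k)}$ is even if $k$ is even, and satisfies $\psi_1(x)=\psi_2(-x)$ if $k$ is odd. For $k=1$ we have $(\psi_1/\eta)'>0>(\psi_2/\eta)'$ on $\R$.
\end{itemize}
\end{theorem}

Consequently, if $\Psi_s$ has Morse index $n$, there are exactly $2n-1$ positive solutions. All bifurcations are supercritical pitchforks, and there are no folds, secondary bifurcations or isolated branches. This is the picture found by Chafee and Infante \cite{CI} for a scalar autonomous equation. For autonomous competition systems it has been studied by Kan-on, in part by numerical verification \cite{K}.

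In particular, $\Psi_s$ is the only positive solution for $1<\gamma\le\gamma_1(\e)$. At $\gamma=1$ the components of a positive solution are ground states of the same Schr\"odinger operator. They are then proportional, and equal if they are mirror images. This settles the nonexistence question of \cite{CPS} on the whole interval $[1,\gamma_1(\e)]$.

The second theorem sharpens \cite[Theorem 3]{CPS} and extends it to all dimensions and all $\e$. Let $\sigma$ be the reflection $x_1\mapsto-x_1$, and put
\[
\E_s:=\{\Psi\in\E:\psi_1=\psi_2\circ\sigma\},\qquad
\nu_*:=\inf\Big\{\frac{\langle L\zeta,\zeta\rangle}{\int\eta^2\zeta^2}:\ 0\ne\zeta\in\Sigma,\ \zeta\circ\sigma=-\zeta\Big\}>0.
\]
Define $\gamma_*(\e)\in(1,\infty]$ from $\nu_*$ as in \eqref{gammak}. For $d=1$ and $V=x^2$ we have $\gamma_*=\gamma_1$.

\begin{theorem}\label{T2}
Let $d\ge1$, $V=|x|^2$ and $\e\in(0,1/d)$.
\begin{itemize}
\item[(i)] If $1<\gamma\le\gamma_*(\e)$, then $\Psi_s$ is the only positive solution in $\E_s$, and $\pm\Psi_s$ are the only minimizers of $G_\e$ in $\E_s$.
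\item[(ii)] If $\gamma>\gamma_*(\e)$, there is exactly one positive solution $\Psi\in\E_s$ with $\psi_1>\psi_2$ in $\{x_1>0\}$. The minimizers of $G_\e$ in $\E_s$ are exactly $\pm\Psi$ and $\pm\Psi^\sharp$.
\item[(iii)] There is a number $\e_*$ with $\frac1{d+2}<\e_*<\min\{\frac1d,\frac2{d+2}\}$ such that $\gamma_*(\e)<\infty$ if and only if $\e<\e_*$.
\end{itemize}
\end{theorem}

The classification depends on the convexity of the trap and not on its exact form. It also applies to concentric walls.

\begin{theorem}\label{T3}
Assume {\rm(V)}, $1\le d\le13$ and $\gamma>1$. Then statements {\rm(i)--(iv)} of Theorem \ref{T1} hold. For $d\ge2$, solutions and Hessians are restricted to radial functions.
\end{theorem}

At $\gamma=3$ the system decouples, which gives a result on the scalar equation.

\begin{corollary}\label{C}
Let $V=|x|^2$ and $k\ge1$. If $d=1$, equation \eqref{scalar} has exactly two real solutions $\pm\psi\in\Sigma$ with $k$ zeros when $(2k+1)\e<1$, and none otherwise. Together with $0$ and $\pm\eta$, these are all its real solutions in $\Sigma$. For $2\le d\le13$ the same holds for radial solutions in $\Sigma\cap L^4$, with the condition $(4k+d)\e<1$.
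\end{corollary}

Excited states on the line have been constructed near their bifurcation points and for small $\e$; see \cite{P} and the references there. Alfimov and Zezyulin \cite{AZ} asked for the complete list and found numerically, for $1/\e\le12$, that every state continues a linear mode. Corollary \ref{C} proves this for all $\e$. Their computations for a double well show a secondary bifurcation, which indicates that convexity cannot simply be dropped.

We do not know whether the bound $d\le13$ is needed. We do not classify nonradial solutions for $d\ge2$ beyond Theorem \ref{T2}, and we do not study stability in time.

\subsection{Organization of the paper}

The proofs use two sets of unknowns. Put
\begin{equation}\label{pm}
\psi_\pm:=\frac{\sqrt{1+\gamma}}2\,(\psi_1\pm\psi_2),\qquad\beta:=\frac{3-\gamma}{1+\gamma}=1-\kappa.
\end{equation}
Then \eqref{sys} is equivalent to
\begin{equation}\label{syspm}
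-\e^2\Delta\psi_\pm+(V+\psi_\pm^2+\beta\psi_\mp^2-1)\psi_\pm=0,
\end{equation}
and $\Psi_s$ becomes $(\psi_+,\psi_-)=(\eta,0)$. For $\gamma>1$ we have $|\beta|<1$, so the form
\[
B(y,z):=y^2+2\beta yz+z^2
\]
is positive definite. The passage to sums and differences is well known; see \cite{FSS} for the homogeneous problem. Labelling branches by the zeros of a difference of components is familiar from focusing systems \cite{BDW,LMW}.

In Section \ref{S2} we divide by $\eta$, as in \cite{LM,CPS}, and change the independent variable. The result is a system on a bounded interval in which the trap appears only through a log-concave weight.

Section \ref{S3} is the main step: every $k$-wall is nondegenerate and has Morse index $k$. The upper bound comes from the positivity of $B$. For the lower bound we use the derivative of the solution as a test function, an idea from the instability theorems of \cite{CH,M,KW}. We need $k$ test functions, however, and the two components have different critical points. Lemma \ref{L-sync} shows that the derivative can still be cut into $k$ pieces whose interaction has a favorable sign. The resulting identity is analogous to the one behind discrete nodal domain theorems \cite{DGLS}.

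Section \ref{S4} counts $k$-walls by continuation in $\gamma$ and proves Theorems \ref{T1} and \ref{T3} and Corollary \ref{C}. Section \ref{S5} is independent of Sections \ref{S2}--\ref{S4} and proves Theorem \ref{T2}. It applies convexity in the densities \cite{BO}, which was used in \cite{CPS} for $\gamma<1$, to system \eqref{syspm}.

\section{Reduction to a bounded interval}\label{S2}

In Sections \ref{S2}--\ref{S4} we assume (V) and $1\le d\le13$. If $d=1$, we write $r=x\in I:=\R$ and omit all terms with the factor $d-1$. If $d\ge2$, all functions are radial and $r=|x|\in I:=(0,\infty)$. Primes denote derivatives in $r$.

We first check directly that the ground state is log-concave.

\begin{lemma}\label{L-logc}
The function $m:=-\eta'/\eta$ satisfies $m'\ge0$ on $I$.
\end{lemma}

\begin{proof}
Equation \eqref{scalar} gives
\begin{equation}\label{ric}
\e^2m'=\e^2\Big(m^2-\frac{d-1}r\,m\Big)+1-V-\eta^2.
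\end{equation}
Differentiating, we see that at every zero of $m'$,
\[
\e^2m''=h,\qquad\text{where}\quad h:=2\eta^2m+\e^2\frac{d-1}{r^2}\,m-V'.
\]
Suppose that $(r_1,r_2)$ is a connected component of $\{m'<0\}$. If $r_2=\infty$, then $m$ is decreasing near $+\infty$, and it is nonnegative there because $\eta\to0$. So $m$ is bounded there, while \eqref{ric} gives $m'\to-\infty$. This is impossible. For $d=1$, the case $r_1=-\infty$ is excluded by reflection. For $d\ge2$ we have $r_1>0$, since $m'(0)=(1-\eta(0)^2)/(d\e^2)>0$.

Hence $m'(r_1)=m'(r_2)=0$ and $h(r_1)\le0\le h(r_2)$. On $(r_1,r_2)$ we have $(\eta^2m)'=\eta^2(m'-2m^2)<0$, and $V'$ is nondecreasing. If $d\ge2$, the inequalities $h(r_2)\ge0$ and $V'\ge0$ give $m(r_2)\ge0$, so $m/r^2$ decreases on $(r_1,r_2)$ as well. Thus $h(r_1)>h(r_2)$, a contradiction.
\end{proof}

Since $\eta$ decays, it follows that $m\ge c>0$ near $+\infty$, and $m\le-c$ near $-\infty$ if $d=1$. Define
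\[
t:=\frac1\e\int_{\inf I}^r\eta(s)\,ds\in(0,T),\qquad w(t):=r^{d-1}\eta(r)^3,\qquad b:=-\frac{\dot w}w.
\]
Here $T<\infty$, dots denote derivatives in $t$, and $w$ tends to zero at both endpoints. A direct computation gives
\begin{equation}\label{A}
L(\eta\phi)=\eta^3A\phi,\qquad A\phi:=-\frac1w\frac{d}{dt}(w\dot\phi)=-\ddot\phi+b\dot\phi.
\end{equation}

\begin{lemma}\label{L-b}
We have $\dot b\ge0$ on $(0,T)$, with equality at no more than one point.
\end{lemma}

\begin{proof}
Since $b=\e\eta^{-1}\big(3m-\frac{d-1}r\big)$,
\[
\dot b=\frac{\e^2}{\eta^2}\Big[3m'+3\Big(m-\frac{d-1}{6r}\Big)^2+\frac{(d-1)(13-d)}{12r^2}\Big]\ge0.
\]
Equality requires $m=\frac{d-1}{6r}$. For $d\ge2$ this has at most one root, because $m$ is nondecreasing. For $d=1$, two roots would make $\eta$ constant on an interval. Then $V=1-\eta^2$ would be a positive constant there, which is impossible for a convex function with minimum zero.
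\end{proof}

Let $X:=C[0,T]$ and $D:=\{\phi\in X\cap C^2(0,T):A\phi\in X\}$. With the graph norm, $D$ is a Banach space.

\begin{lemma}\label{L-A}
\begin{itemize}
\item[(a)] If $\phi\in D$, then $\dot\phi$ is Lipschitz and $\dot\phi(0)=\dot\phi(T)=0$. The embedding $D\subset C^1[0,T]$ is compact, and $\int_0^Tw\zeta A\phi=\int_0^Tw\dot\zeta\dot\phi$ for every Lipschitz function $\zeta$.
\item[(b)] The operator $A:D\to X$ is Fredholm of index zero.
\item[(c)] If $0\ne\phi\in D$ solves $A\phi+q\phi=0$ with $q\in X$, then $\phi(0)\phi(T)\ne0$, and $\phi$ has finitely many zeros, all simple.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The function $w\dot\phi$ has limits at both endpoints. They vanish, because $\phi$ is bounded and $dt/w=\e^{-1}r^{1-d}\eta^{-2}dr$ is not integrable at either endpoint. Therefore
\begin{equation}\label{flux}
w(t)\dot\phi(t)=-\int_0^twA\phi=\int_t^TwA\phi.
\end{equation}
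Let $t_*$ be a maximum point of $w$. By Lemma \ref{L-b}, $b$ is nonnegative and increasing on $[t_*,T)$. On this interval,
\[
\int_t^Tw\le(T-t)w(t),\qquad b(t)\int_t^Tw\le\int_t^Tbw=w(t).
\]
Hence, for $t\ge t_*$,
\begin{equation}\label{est}
|\dot\phi(t)|\le(T-t)\max_{[t,T]}|A\phi|,\qquad|\ddot\phi(t)|\le|A\phi(t)|+|b\dot\phi(t)|\le2\|A\phi\|_X.
\end{equation}
Analogous estimates hold on $(0,t_*]$, and (a) follows.

(b) By \eqref{flux}, the kernel consists of the constants and the range lies in $\{g:\int wg=0\}$. For such $g$, formula \eqref{flux} with $g$ in place of $A\phi$ defines a bounded $\dot\phi$, and so an element of $D$. Thus the range has codimension one.

(c) If $\phi(T)=0$, then \eqref{est} gives $\max_{[t,T]}|\phi|\le(T-t)^2\|q\|_X\max_{[t,T]}|\phi|$. So $\phi$ vanishes near $T$, and hence everywhere. The same holds at $0$. Interior zeros are simple by uniqueness for the initial value problem, so there are finitely many.
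\end{proof}

\begin{lemma}\label{L-equiv}
The map $\Phi\mapsto\Psi=\eta\Phi$ is a bijection from the solutions $\Phi\in D^2$ of
\begin{equation}\label{red}
A\phi_j+g_j\phi_j=0,\qquad g_1:=\phi_1^2+\gamma\phi_2^2-1,\quad g_2:=\gamma\phi_1^2+\phi_2^2-1,
\end{equation}
onto the solutions of \eqref{sys} in $\E$. All of them satisfy $|\phi_j|\le1$. The eigenvalues of $A$ in $D$ are the numbers $\nu_k$. They are simple, and the eigenfunction $e_k$ has $k$ zeros.
\end{lemma}

\begin{proof}
Let $\psi\in\Sigma$ solve $L\psi+q\psi=0$, where $q$ is continuous and decays exponentially. We claim that $\phi=\psi/\eta$ has finite limits at the ends of $I$. It suffices to consider $+\infty$. With $p:=r^{d-1}\eta^2$ we have $\e^2(p\phi')'=qp\phi$. Since $p'/p\le-c<0$ for large $r$, the kernel $K(r,s):=p(s)\int_r^sp^{-1}$ is bounded for large $r\le s$. The equation
\[
\phi_0(r)=1+\e^{-2}\int_r^\infty K(r,s)q(s)\phi_0(s)\,ds
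\]
is therefore solvable by contraction for large $r$, and it gives a solution $\phi_0\to1$ of the differential equation. A second solution is $\phi_0\int_{r_0}^r(p\phi_0^2)^{-1}$, which is comparable to $P:=\int_{r_0}^rp^{-1}$. Since $\int^\infty(pP^2)^{-1}=\int^\infty P'/P^2<\infty$, the Cauchy--Schwarz inequality gives $\int^\infty pP^2=\infty$. But $\int^\infty p\phi^2<\infty$, so $\phi$ is a multiple of $\phi_0$. This proves the claim.

Apply the claim to $\psi_1$ with $q=\psi_1^2+\gamma\psi_2^2-\eta^2$, and similarly to $\psi_2$. By \eqref{A}, $\Phi=\Psi/\eta$ lies in $D^2$ and solves \eqref{red}. Conversely, if $\phi$ is Lipschitz in $t$, then $|\phi'|\le C\eta$, and so $\eta\phi\in\Sigma\cap L^4$. Hence solutions of \eqref{red} give solutions of \eqref{sys}. For $d\ge2$ the origin is removable because the gradient is bounded near it. The same argument with $q=-\nu\eta^2$ identifies the eigenvalues of $A$. Finally, $g_j>0$ wherever $|\phi_j|>1$, so testing \eqref{red} with $\max\{\pm\phi_j-1,0\}$ gives $|\phi_j|\le1$.
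\end{proof}

We use the same terminology for $\Phi$ and $\Psi$, and write $\Phi_s:=\Psi_s/\eta$. The functions $\phi_\pm:=\psi_\pm/\eta$ satisfy
\begin{equation}\label{redpm}
A\phi_\pm+(\phi_\pm^2+\beta\phi_\mp^2-1)\phi_\pm=0.
\end{equation}
By Lemma \ref{L-A}(c), a nonnegative component of a solution is either zero or positive on all of $[0,T]$. For a $k$-wall, $\phi_-$ has $k$ simple zeros and does not vanish at the endpoints. Hence every solution close in $D^2$ to a $k$-wall is again a $k$-wall.

\section{Morse index of domain walls}\label{S3}

Fix $\gamma>1$ and a positive solution $\Phi$ of \eqref{red}. The linearization of \eqref{red} is $A+M$, where
\[
M:=\begin{pmatrix}g_1+2\phi_1^2&2\gamma\phi_1\phi_2\\2\gamma\phi_1\phi_2&g_2+2\phi_2^2\end{pmatrix}.
\]
For Lipschitz $F=(F_1,F_2)$ on $[0,T]$, put
\[
Q(F):=\int_0^Tw\big(|\dot F|^2+MF\cdot F\big)\,dt.
\]
Testing $L\eta=0$ with $\eta F_j^2$ shows that $Q(F)$ is a fixed positive multiple of $\langle G_\e''(\Psi)\eta F,\eta F\rangle$. Let $\mathcal H:=\eta^{-1}\Sigma$ with the norm inherited from $\Sigma$. Lipschitz functions are dense in $\mathcal H$, because $C_c^\infty$ is dense in $\Sigma$. Thus $Q$ extends continuously to $\mathcal H^2$, where it has the same Morse index and nullity as $G_\e''(\Psi)$.

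The first lemma bounds the index from above.

\begin{lemma}\label{L-upper}
If $\Phi$ is a $k$-wall, then $Q$ is positive definite on a subspace of codimension $k$ in $\mathcal H^2$.
\end{lemma}

\begin{proof}
Put $F_\pm:=(F_1\pm F_2)/\sqrt2$. Linearizing \eqref{redpm} instead of \eqref{red}, we obtain
\[
Q(F)=\sum_\pm\int_0^Tw\big[\dot F_\pm^2+(\phi_\pm^2+\beta\phi_\mp^2-1)F_\pm^2\big]+2\int_0^TwB(\phi_+F_+,\phi_-F_-).
\]
Consider the subspace on which $F_-$ vanishes at the $k$ zeros of $\phi_-$. It is closed and has codimension $k$, so its Lipschitz elements are dense in it. For such an element the ratios $F_\pm/\phi_\pm$ are bounded, and $F_\pm^2/\phi_\pm$ is Lipschitz. Testing \eqref{redpm} with $F_\pm^2/\phi_\pm$ turns the two terms in the sum into $\int w(\dot F_\pm-\dot\phi_\pm F_\pm/\phi_\pm)^2\ge0$. Hence
\[
Q(F)\ge2(1-|\beta|)\int_0^Tw\,(\phi_+^2F_+^2+\phi_-^2F_-^2).
\]
By density this holds on the whole subspace, and the right side is positive for $F\ne0$.
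\end{proof}

For the lower bound we examine the intervals on which both components move in the same direction.

\begin{lemma}\label{L-sync}
Let $(s_1,s_2)$ be a connected component of $\{\dot\phi_1\dot\phi_2>0\}$. Then $0<s_1<s_2<T$, the function $\dot\phi_1$ vanishes at one endpoint and $\dot\phi_2$ at the other, and $\phi_1\ne\phi_2$ everywhere on $[s_1,s_2]$.
\end{lemma}

\begin{proof}
We use only the equations $\frac d{dt}(w\dot\phi_j)=w\phi_jg_j$, whose form is preserved by $t\mapsto T-t$. So we may assume that both derivatives are positive on $(s_1,s_2)$. Then $g_1$ and $g_2$ are strictly increasing on $[s_1,s_2]$.

At least one derivative vanishes at each endpoint. Take any $i,j$ with $\dot\phi_i(s_1)=0$ and $\dot\phi_j(s_2)=0$. Then $g_i(s_1)\ge0$, since otherwise $w\dot\phi_i$ would be negative just after $s_1$. Likewise $g_j(s_2)\le0$. Therefore
\begin{equation}\label{signs}
g_i>0\ \text{ on }(s_1,s_2],\qquad g_j<0\ \text{ on }[s_1,s_2).
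\end{equation}
In particular $i\ne j$ for every admissible choice. Both derivatives vanish at $0$ and at $T$, so neither of these points is an endpoint. Finally, \eqref{signs} gives $g_i>g_j$ on $[s_1,s_2]$, and $g_1-g_2=(\gamma-1)(\phi_2^2-\phi_1^2)$.
\end{proof}

We call a compact interval $J\subset(0,T)$ a \emph{cut} if $\dot\phi_1\dot\phi_2\ge0$ on $J$ and the endpoints of $J$ can be labelled $a^1,a^2$, in either order, so that $\dot\phi_1(a^1)=\dot\phi_2(a^2)=0$. A single interior point with $\dot\Phi=0$ is a cut. By Lemma \ref{L-sync}, so is the closure of any component of $\{\dot\phi_1\dot\phi_2>0\}$.

\begin{lemma}\label{L-lower}
If $\Phi$ is nonconstant and has $n\ge0$ pairwise disjoint cuts, then $Q$ is negative definite on a subspace of dimension $n+1$.
\end{lemma}

\begin{proof}
The function $f:=\dot\Phi$ is Lipschitz on $[0,T]$. Differentiating \eqref{red}, we get
\begin{equation}\label{deriv}
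Af+Mf=-\dot bf\quad\text{on }(0,T).
\end{equation}
Number the cuts from left to right, let $a_i^1,a_i^2$ be the endpoints of the $i$-th cut, and put $a_0^j:=0$ and $a_{n+1}^j:=T$. Given $c=(c_0,\dots,c_n)\in\R^{n+1}$, define
\[
\chi_j:=c_i\ \text{ on }(a_i^j,a_{i+1}^j),\qquad F_j:=\chi_jf_j,\qquad j=1,2.
\]
Each $F_j$ is Lipschitz, since $\chi_j$ jumps only at zeros of $f_j$.

Multiply the $j$-th equation in \eqref{deriv} by $wc_i^2f_j$ and integrate over $(a_i^j,a_{i+1}^j)$. The boundary terms $wf_j\dot f_j$ vanish. The nonnegative function $w\dot bf_j^2$ is integrable, because all the other integrands obtained after integration by parts are bounded. Summing over $i$ gives
\[
\int_0^Tw\big[\dot F_j^2+M_{jj}F_j^2\big]=-\int_0^Tw\big[\dot bF_j^2+M_{12}\chi_j^2f_1f_2\big].
\]
Adding these two identities and the cross term $2\int wM_{12}\chi_1\chi_2f_1f_2$, we find
\begin{equation}\label{key}
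Q(F)=-\int_0^Tw\,\dot b\,|F|^2-2\gamma\int_0^Tw\,\phi_1\phi_2\,(\chi_1-\chi_2)^2f_1f_2.
\end{equation}
Outside the cuts $\chi_1=\chi_2$, and on the cuts $f_1f_2\ge0$. By Lemma \ref{L-b}, $Q(F)<0$ unless $F=0$.

The complement of the cuts in $(0,T)$ consists of $n+1$ open intervals, on which $F=c_0\dot\Phi,\dots,c_n\dot\Phi$ respectively. A nonconstant solution cannot be constant on an interval, by uniqueness for the initial value problem. So the linear map $c\mapsto F$ is injective.
\end{proof}

The two bounds match.

\begin{lemma}\label{L-index}
For every $k$-wall, $Q$ has Morse index $k$ and trivial kernel, and $A+M:D^2\to X^2$ is an isomorphism.
\end{lemma}

\begin{proof}
Let $t_1<\dots<t_k$ be the zeros of $\phi_1-\phi_2$. By Rolle's theorem, each interval $(t_i,t_{i+1})$ contains a point where $\dot\phi_1=\dot\phi_2$. If the common value is zero, this point is a cut. Otherwise the point lies in a component of $\{\dot\phi_1\dot\phi_2>0\}$. By Lemma \ref{L-sync}, the closure of this component is a cut contained in $(t_i,t_{i+1})$. We thus have $k-1$ disjoint cuts, and $Q$ is negative definite on a space $N$ of dimension $k$.

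By Lemma \ref{L-upper}, $Q$ cannot be nonpositive on a space of dimension $k+1$. Hence the index is $k$. If $F\ne0$ were in the kernel, then $N\oplus\R F$ would be such a space, so the kernel is trivial. In particular $A+M$ is injective on $D^2$. It is Fredholm of index zero by Lemma \ref{L-A}, and is therefore an isomorphism.
\end{proof}

\section{Bifurcations and the number of domain walls}\label{S4}

We first show that a family of $k$-walls can end only at the point $(\gamma_k,\Phi_s)$.

\begin{lemma}\label{L-compact}
Let $\Phi^n$ be $k$-walls with couplings $\gamma^n>1$, and let $\gamma^n\to\gamma\in[1,\infty)$. Then a subsequence converges in $D^2$ to some $\Phi$. Either $\gamma>1$ and $\Phi$ is a $k$-wall, or $\gamma=\gamma_k$ and $\Phi=\Phi_s$.
\end{lemma}

\begin{proof}
Since $0<\phi_j^n\le1$, the sequence is bounded in $D^2$. A subsequence converges in $C^1$, and then in $D^2$ by \eqref{red}, to a nonnegative solution $\Phi$.

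Testing \eqref{red} with $1$ shows that $(\phi_1^n)^2+\gamma^n(\phi_2^n)^2=1$ at some point, so $\Phi\ne0$. Each component of $\Phi$ is zero or positive on $[0,T]$. The two components agree at some point of $[0,T]$, because those of $\Phi^n$ do. Hence both are positive.

In the same way, a subsequence of $v^n:=\phi_-^n/\|\phi_-^n\|_X$ converges in $D$ to a nonzero solution of
\[
Av+(\phi_-^2+\beta\phi_+^2-1)v=0.
\]
By Lemma \ref{L-A}(c) and convergence in $C^1[0,T]$, the function $v$ has exactly $k$ zeros.

If $\gamma=1$, then $\beta=1$, and $v$ and $\phi_+$ solve the same linear equation. They are proportional by Lemma \ref{L-A}(c), which contradicts $k\ge1$. So $\gamma>1$. If $\phi_-\not\equiv0$, it is a multiple of $v$, and $\Phi$ is a $k$-wall. If $\phi_-\equiv0$, then $\phi_+=1$ by uniqueness of $\eta$. In this case $Av=\kappa v$, so $\kappa=\nu_k$.
\end{proof}

Next we find the direction of the bifurcation. We use the theorem of Crandall and Rabinowitz \cite{CR} in the following form. Let $\mathcal F(\kappa,z)$ be a smooth map between Banach spaces with $\mathcal F(\kappa,0)=0$. Suppose that $\mathcal F_z(\kappa_0,0)$ has kernel $\R e$, $e\ne0$, and that its range has codimension one and does not contain $\mathcal F_{\kappa z}(\kappa_0,0)e$. Then the zeros of $\mathcal F$ near $(\kappa_0,0)$ consist of the line $z=0$ and one smooth curve $(\kappa(\tau),\tau e+O(\tau^2))$ with $\kappa(0)=\kappa_0$.

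\begin{lemma}\label{L-local}
Let $\gamma_k<\infty$. There is a neighborhood of $\Phi_s|_{\gamma=\gamma_k}$ in $D^2$ which contains exactly two $k$-walls for every $\gamma>\gamma_k$ close enough to $\gamma_k$. They have the expansion stated in Theorem \ref{T1}{\rm(iv)}, with opposite signs of $\zeta_k$.
\end{lemma}

\begin{proof}
Write $\phi_+=1+y$, $\phi_-=v$ and $\beta=1-\kappa$. System \eqref{redpm} becomes
\begin{align}
Ay+(2y+y^2+\beta v^2)(1+y)&=0,\label{eqy}\\
(A-\kappa)v+\big(v^2+\beta(2y+y^2)\big)v&=0.\label{eqv}
\end{align}
Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(w\,dt)$, and normalize $\|e_k\|=1$. At $\kappa=\nu_k$ the linearization $\operatorname{diag}(A+2,A-\nu_k):D^2\to X^2$ has kernel $\R(0,e_k)$. Its range consists of the pairs whose second entry is orthogonal to $e_k$, and so it does not contain $(0,-e_k)$. The nontrivial solutions nearby therefore form a smooth curve with
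\[
v=\tau e_k+O(\tau^2),\qquad y=\tau^2y_2+O(\tau^3).
\]
For small $\tau\ne0$ they are $k$-walls.

Put $\beta_k:=1-\nu_k\in(-1,1)$. Equation \eqref{eqy} gives $(A+2)y_2=-\beta_ke_k^2$. Since $A\ge0$, we have $2\|y_2\|\le|\beta_k|\,\|e_k^2\|$. Taking the inner product of \eqref{eqv} with $e_k$ gives $\kappa(\tau)=\nu_k+\kappa_2\tau^2+O(\tau^3)$, where
\[
\kappa_2=\|e_k^2\|^2+2\beta_k\langle y_2,e_k^2\rangle\ge(1-\beta_k^2)\|e_k^2\|^2>0.
\]
Thus each $\kappa$ slightly above $\nu_k$ is attained at exactly two small values of $\tau$, namely $\tau=\pm\sqrt{(\kappa-\nu_k)/\kappa_2}+O(\kappa-\nu_k)$. Since $d\kappa/d\gamma>0$, the lemma follows.
\end{proof}

We can now prove the classification.

\begin{proof}[Proof of Theorem \ref{T3}]
Let $\Phi$ be a positive solution. If $\phi_-\equiv0$, then $\Phi=\Phi_s$. Otherwise $\phi_-$ has finitely many zeros by Lemma \ref{L-A}(c). Testing the two equations in \eqref{red} with $\phi_2$ and $\phi_1$ and subtracting gives
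\[
(\gamma-1)\int_0^Tw\,\phi_1\phi_2(\phi_1^2-\phi_2^2)=0.
\]
So there is at least one zero. This proves (i).

Fix $k\ge1$ and let $n(\gamma)$ be the number of $k$-walls. By Lemma \ref{L-index} and the analytic implicit function theorem, each $k$-wall lies on a locally unique analytic curve of $k$-walls, parametrized by $\gamma$ in an open interval. If $\gamma\ne\gamma_k$, the set of $k$-walls is compact by Lemma \ref{L-compact}, and hence finite. By the same lemma, all $k$-walls with nearby couplings lie on the curves through these finitely many solutions. Thus $n$ is locally constant on $(1,\infty)\setminus\{\gamma_k\}$.

Since $\gamma_k>1$, Lemma \ref{L-compact} excludes $k$-walls with couplings tending to $1$. Hence $n=0$ on $(1,\gamma_k)$. Suppose now that $\gamma_k<\infty$. A $k$-wall at $\gamma_k$ would continue to smaller $\gamma$, so $n(\gamma_k)=0$. By Lemma \ref{L-compact}, all $k$-walls then converge to $\Phi_s$ as $\gamma\downarrow\gamma_k$. Lemma \ref{L-local} gives $n=2$ just above $\gamma_k$, and so on all of $(\gamma_k,\infty)$. The exchange of components reverses the sign of $\phi_-(T)\ne0$, so it interchanges the two solutions. This proves (ii).

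Statement (iii) is Lemma \ref{L-index}. The sign of $\phi_-(T)$ is constant along the local curves, so (iv) follows from their analyticity and Lemma \ref{L-local}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Only (v) remains. The reflected function $\Psi^{(k)}(-x)$ is a $k$-wall for which $\psi_1-\psi_2$ has sign $(-1)^k$ near $+\infty$. By (ii), it equals $\Psi^{(k)}$ for even $k$ and $(\Psi^{(k)})^\sharp$ for odd $k$.

Let $k=1$. By Lemmas \ref{L-lower} and \ref{L-index} there are no cuts. Hence $f=\dot\Phi$ satisfies $f\ne0$ and $f_1f_2\le0$ on $(0,T)$. So $f_1-f_2$ has no zeros, and the normalization of $\Psi^{(1)}$ gives $f_1\ge0\ge f_2$. At an interior zero of $f_1$ we would have $\dot f_1=0$, $\ddot f_1\ge0$ and $f_2<0$. But \eqref{deriv} gives $\ddot f_1=M_{12}f_2<0$ there. Thus $f_1>0$, and in the same way $f_2<0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
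Take $\gamma=3$, so that $\beta=0$ and $\psi_\pm=\psi_1\pm\psi_2$. For a positive solution of \eqref{sys}, system \eqref{syspm} shows that $\psi_+=\eta$ and that $\psi_-$ solves \eqref{scalar}.

Conversely, let $\psi\ne\pm\eta$ solve \eqref{scalar}. Lemma \ref{L-equiv}, applied to $(\psi,0)$, gives $|\psi|\le\eta$. So $\frac12(\eta+\psi,\eta-\psi)$ is a solution with nonnegative nonzero components, and is therefore positive. Under this correspondence $k$-walls match solutions of \eqref{scalar} with $k$ zeros. Finally, $L_3=-\e^2\Delta+|x|^2-1$ has eigenvalues $(2k+1)\e-1$ on the line and radial eigenvalues $(4k+d)\e-1$ for $d\ge2$. The result now follows from Theorem \ref{T3}.
\end{proof}

\begin{remark}
Positivity is needed in the nonexistence statements. Let $d=1$, $V=x^2$ and $\e<1/3$, and let $\psi$ be a solution of \eqref{scalar} with one zero, which is odd by Theorem \ref{T1}{\rm(v)}. Then $(1+\gamma)^{-1/2}(\psi,-\psi)\in\E_s$ solves \eqref{sys} for every $\gamma>0$.
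\end{remark}

\section{Minimizers in the energy space with symmetry}\label{S5}

Here $V=|x|^2$, $d\ge1$ is arbitrary, and functions need not be radial. The words even and odd refer to $x_1$. For $\Xi=(\xi_1,\xi_2)\in\E$, define $\xi_\pm$ as in \eqref{pm}. Then $\Xi\in\E_s$ exactly when $\xi_+$ is even and $\xi_-$ is odd. Moreover,
\begin{equation}\label{Gpm}
(1+\gamma)G_\e(\Xi)=\sum_\pm\int\big[\e^2|\nabla\xi_\pm|^2+(V-1)\xi_\pm^2\big]+\frac12\int B(\xi_+^2,\xi_-^2).
\end{equation}
The next identity compares an arbitrary pair with an arbitrary solution. Related expansions, at $\Psi_s$ and under a Dirichlet condition at the origin, appear in the proofs of \cite[Theorems 3 and 4]{CPS}.

\begin{lemma}\label{L-id}
Let $\Psi\in\E$ solve \eqref{sys}, and put $H_\pm:=-\e^2\Delta+V-1+\psi_\pm^2+\beta\psi_\mp^2$. For every $\Xi\in\E$,
\begin{equation}\label{id}
(1+\gamma)\big[G_\e(\Xi)-G_\e(\Psi)\big]=\sum_\pm\langle H_\pm\xi_\pm,\xi_\pm\rangle+\frac12\int B(\xi_+^2-\psi_+^2,\,\xi_-^2-\psi_-^2).
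\end{equation}
If $\psi_+>0$, then $H_+\ge0$, with kernel $\R\psi_+$. If $\Psi\in\E_s$ and $\psi_->0$ in $\{x_1>0\}$, then $H_-\ge0$ on odd functions, with kernel $\R\psi_-$ there.
\end{lemma}

\begin{proof}
By \eqref{syspm}, $H_\pm\psi_\pm=0$. With \eqref{Gpm} this gives $(1+\gamma)G_\e(\Psi)=-\frac12\int B(\psi_+^2,\psi_-^2)$. Expanding the right side of \eqref{id}, we get $(1+\gamma)G_\e(\Xi)+\frac12\int B(\psi_+^2,\psi_-^2)$, as required. The other statements hold because a positive eigenfunction is a simple ground state, both on $\R^d$ and for the Dirichlet problem on the half-space.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
For $\Psi=\Psi_s$, identity \eqref{id} reads
\begin{equation}\label{ids}
(1+\gamma)\big[G_\e(\Xi)-G_\e(\Psi_s)\big]=\langle L\xi_+,\xi_+\rangle+\langle L_\gamma\xi_-,\xi_-\rangle+\frac12\int B(\xi_+^2-\eta^2,\xi_-^2).
\end{equation}

(i) If $\gamma\le\gamma_*$, then $L_\gamma\ge0$ on odd functions. So the right side of \eqref{ids} is nonnegative on $\E_s$, and it vanishes only for $(\xi_+,\xi_-)=(\pm\eta,0)$. Now let $\Psi\ne\Psi_s$ be a positive solution, and apply \eqref{id} with $\Xi=\Psi_s$. The term containing $H_-$ vanishes, and we obtain $G_\e(\Psi)<G_\e(\Psi_s)$. Hence $\Psi\notin\E_s$.

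(ii) If $\gamma>\gamma_*$, there is an odd $\zeta\in C_c^\infty$ with $\langle L_\gamma\zeta,\zeta\rangle<0$. Taking $(\xi_+,\xi_-)=(\eta,\tau\zeta)$ with small $\tau$ in \eqref{ids} shows that $\inf_{\E_s}G_\e<G_\e(\Psi_s)$. The infimum is attained at some $\Psi$, since $G_\e$ is coercive on $\E$ and $\Sigma$ embeds compactly in $L^2$.

By \eqref{Gpm}, we may replace $(\psi_+,\psi_-)$ with $(|\psi_+|,\operatorname{sgn}(x_1)|\psi_-|)$. This minimizer solves \eqref{syspm} on $\R^d$, because the left sides of \eqref{syspm} have the same parities as the admissible variations. By \eqref{ids}, every pair with $\xi_-=0$ has energy at least $G_\e(\Psi_s)$. The same is true of pairs with $\xi_+=0$, since \eqref{Gpm} is symmetric in $\xi_+$ and $\xi_-$. So neither $\psi_+$ nor $\psi_-$ vanishes identically. The strong maximum principle gives
\begin{equation}\label{pos}
\psi_+>0\ \text{ in }\R^d,\qquad\psi_->0\ \text{ in }\{x_1>0\}.
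\end{equation}

Now take any solution $\Psi\in\E_s$ satisfying \eqref{pos}. By Lemma \ref{L-id}, $G_\e(\Xi)\ge G_\e(\Psi)$ on $\E_s$, with equality exactly when $\xi_+=\pm\psi_+$ and $\xi_-=\pm\psi_-$, the two signs being independent. Hence such a solution is unique, and the minimizers are $\pm\Psi$ and $\pm\Psi^\sharp$. The pair $(|\psi_1|,|\psi_2|)$ is also a minimizer. Since $\psi_1+\psi_2>0$, it equals $\Psi$ or $\Psi^\sharp$. Thus $\psi_1,\psi_2\ge0$. They are nonzero mirror images, so both are positive by the strong maximum principle.

(iii) The condition $\gamma_*<\infty$ means that $L-2\eta^2$ has a negative eigenvalue on odd functions. Put $\mu=1/\e$, $x=\sqrt\e\,y$ and $\eta_\e(x)=\sqrt\e\,u_\mu(y)$. Then
\[
-\Delta u_\mu+|y|^2u_\mu+u_\mu^3=\mu u_\mu,\qquad\e^{-1}(L-2\eta^2)=-\Delta+|y|^2-\mu-u_\mu^2.
\]
Let $\Lambda(\mu)$ be the lowest eigenvalue of the last operator on odd functions. The ground state $u_\mu$ bifurcates from zero at $\mu=d$. For $\mu>d$ its linearization $\mathcal L:=-\Delta+|y|^2-\mu+3u_\mu^2$ is positive definite. So $u_\mu$ depends smoothly on $\mu$, and $\partial_\mu u_\mu=\mathcal L^{-1}u_\mu>0$. Therefore $\Lambda$ is continuous and strictly decreasing on $(d,\infty)$.

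The lowest odd eigenvalue of $-\Delta+|y|^2$ is $d+2$, and $0<u_\mu^2<\mu$. Hence
\[
\lim_{\mu\downarrow d}\Lambda(\mu)=2,\qquad d+2-2\mu<\Lambda(\mu)<d+2-\mu.
\]
Thus $\Lambda$ has a unique zero $\mu_*$, and $\max\{d,\frac{d+2}2\}<\mu_*<d+2$. We take $\e_*=1/\mu_*$.
\end{proof}

\end{document}
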